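# Integrability of Skew-Symmetric Replicator Equations with Real Weights: Embeddings, Pivots and Sporadic Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** A real skew-symmetric matrix defines both a weighted graph and a zero-sum replicator (Lotka-Volterra) system. Visomirski and Griffin [J. Phys. A, 58:015701, 2025] showed that embedding one integrable graph in another gives an integrable graph, provided the weights are $0,\pm1$ and the conserved quantities have a special form. We remove both restrictions and ask which integrable systems embedding fails to produce. For four species we give the complete answer. An integrable graph has rank at most two, is an embedding, or is equivalent to a member of a single one-parameter family or to one of seven sporadic graphs. For any number of species we prove that, outside finitely many explicit subspaces of codimension two, the integrable graphs are exactly the iterated embeddings of graphs of rank at most two. We also give two further operations that preserve integrability, and an exceptional integrable six-species system with an interior fixed point.

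## 1. Introduction

A Hamiltonian system is Liouville-Arnold integrable when it has as many independent commuting conserved quantities as its Poisson bracket allows. To classify the integrable members of a family, one must construct these quantities where they exist and rule them out everywhere else. We study this problem for the replicator equation of a zero-sum game [1],
$$\dot x_i=x_i\sum_{j=1}^nA_{ij}x_j, \tag{1}$$
where $\mathbf A$ is a real skew-symmetric matrix. We regard $\mathbf A$ as a weighted graph and call the graph integrable when (1) is.

For weights $0,\pm1$, the classical examples are the Volterra lattice [2] and the balanced tournaments [3]. Evripidou, Kassotakis and Vanhaecke [4] proved that cloning a vertex preserves integrability, and Paik and Griffin [5] embedded tournaments into vertices of tournaments. Visomirski and Griffin [6] extended the embedding theorem to graphs with Itoh-style conserved quantities. They asked for other operations, for other seed graphs, and for a classification resembling that of the finite simple groups. Their sequel [7] adds the spoked cycles and anti-cloned tournaments.

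For real weights, van der Kamp, McLaren and Quispel [8] constructed many integrable families from linear Darboux polynomials. Their homogeneous families with $3m-2$ parameters are iterated embeddings of graphs of rank at most two. Bogoyavlenskij [9] gave four-dimensional integrable examples, so individual entries of our list may have appeared before. Classifications of several kinds are known for three species [10, 11], where (1) is always Liouville-Arnold integrable. To our knowledge, the integrable real matrices have not been classified in any higher dimension.

Our main results are as follows.

1. We classify all integrable weighted graphs with four vertices (Theorem 6.1).
2. For every $n$, we show that a non-resonant graph is integrable if and only if it is built by embeddings from graphs of rank at most two (Theorem 6.4).
3. We prove the embedding theorem and its converse for all real weights, without the Itoh-style hypothesis (Theorem 4.1). We do the same for two further operations, pivoting and extension (Proposition 2.6 and Theorem 4.2).
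4. We give an integrable six-vertex graph of rank four that has an interior fixed point and is not an embedding (Theorem 3.2).

Section 2 contains definitions and general lemmas. The sporadic graphs appear in Section 3, and embeddings and extensions in Section 4. Section 5 derives the obstructions that yield the taxonomy in Section 6. Open questions are collected in Section 7.

## 2. Preliminary Definitions and Results

### 2.1 Graph Operations

A *graph* $G$ is a vertex set $V=\{1,\dots,n\}$ with a real skew-symmetric matrix $\mathbf A$. Its rank is that of $\mathbf A$. We write a four-vertex graph as $(A_{12},A_{13},A_{14},A_{23},A_{24},A_{34})$, and its Pfaffian is $\mathrm{Pf}=A_{12}A_{34}-A_{13}A_{24}+A_{14}A_{23}$.

**Definition 2.1 (Embedding).** The graph $G_{\rm in}\hookrightarrow_vG_{\rm out}$ is obtained by replacing the vertex $v$ of $G_{\rm out}$ with $G_{\rm in}$. Each inner vertex inherits the weights between $v$ and the other outer vertices.

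A *module* is a set $I\subset V$ with $2\le|I|<n$ such that, for every $k\notin I$, the weight $A_{ik}$ is independent of $i\in I$. A graph has a module exactly when it is an embedding of two smaller graphs.

Adjoin a *root* $0$ with $A_{0i}=0$, and call the elements of $V^+=V\cup\{0\}$ *points*. The *area* of a triangle of points is
$$[ijk]=A_{ij}+A_{jk}+A_{ki}.$$

**Definition 2.2 (Pivot).** The pivot of $G$ at $v$ is the graph on $V^+\setminus\{v\}$ with weights $A'_{ij}=[vij]$ and root $v$. Two graphs are *equivalent* if they are related by pivots, relabellings and multiplication of $\mathbf A$ by non-zero real numbers.

A pivot preserves all areas. It is a Hamiltonian version of the change of reference species familiar from replicator theory [1].

For four distinct points, write $ij\perp kl$ if $[ijk]=[ijl]$. This is equivalent to $[kli]=[klj]$. We call such a configuration a *trapezoid*, with *widths* $|[ijk]|$ and $|[kli]|$. A graph has a module exactly when $V^+$ can be divided into two sets, each with at least two points, such that every pair in one is $\perp$ to every pair in the other. Having a module is therefore invariant under equivalence.

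### 2.2 Integrability of Replicator Systems

Equation (1) is Hamiltonian for the bracket $\{x_i,x_j\}=A_{ij}x_ix_j$ and $H=x_1+\dots+x_n$. The monomials $\mathbf x^{\alpha}$ with $\mathbf A\alpha=0$ are Casimirs. Their exponents can be irrational, so we work with *Darboux functions*: finite products $\prod f_i^{c_i}$ of complex powers of complex polynomials. These include all non-zero rational functions and all the conserved quantities in [6].

**Definition 2.3.** A graph is *integrable* if there are $s=n-\frac12\operatorname{rank}\mathbf A$ functionally independent Darboux functions that commute with each other and with $H$.

At a generic point, their differentials span a maximal isotropic subspace of the cotangent space. We may therefore take $H$ to be one of them. Graphs of rank at most two are integrable, because $H$ and the Casimirs suffice. This covers all graphs with $n\le3$.

The next lemma adapts an argument of Ziglin [12].

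**Lemma 2.4.** Let $w\in\{0,1\}^n$ and $E=\sum w_ix_i\partial_i$. Let $H_w$ be the lowest-order coefficient in $\epsilon$ of $H(\epsilon^w\mathbf x)$. If $G$ is integrable, there are $s$ independent Darboux eigenfunctions of $E$ that commute with each other and with $H_w$.

*Proof.* The scaling $x_i\mapsto\epsilon^{w_i}x_i$ preserves the bracket. For each integral $F_i$, expand $\log F_i(\epsilon^w\mathbf x)$ in $\epsilon$ and discard the multiple of $\log\epsilon$. This gives independent power series $\phi_i$ that commute with each other and with $H(\epsilon^w\mathbf x)$. The constant term $\psi_i$ is the logarithm of a Darboux function, and the other coefficients are rational. Moreover
$$(E-\epsilon\partial_\epsilon)\phi_i=m_i\phi_i+c_i \tag{2}$$
for constants $m_i,c_i$, initially with $m_i=0$.

Suppose $\psi_1,\dots,\psi_r$ are independent, but locally $\psi_{r+1}=\Phi(\psi_1,\dots,\psi_r)$. The forms $d\psi_i$ are rational, so all derivatives of $\Phi$, evaluated at $\psi$, are rational. Replace $\phi_{r+1}$ by
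$$\epsilon^{-1}\big(\phi_{r+1}-\Phi(\phi_1,\dots,\phi_r)\big).$$
This series has rational coefficients and the same commutation properties. Applying $E$ to $\psi_{r+1}=\Phi(\psi)$ shows that it satisfies (2) with constants $m_{r+1}+1$ and $0$.

Each replacement lowers the order in $\epsilon$ of $d\phi_1\wedge\dots\wedge d\phi_{r+1}$ by one. After finitely many steps, all the $\psi_i$ are therefore independent. Each is a rational eigenfunction of $E$ or the logarithm of a Darboux eigenfunction. The commutation relations pass to leading terms. ∎

Take $w=(1,\dots,1)$ and divide by powers of $H$. We see that *the integrals can be chosen to be $H$ and $s-1$ functions of degree zero*. For this $w$, the proof also applies to integrals that are meromorphic near the origin. Admitting those would not change the class of integrable graphs.

**Proposition 2.5.** Induced subgraphs of an integrable graph are integrable.

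*Proof.* It suffices to delete one vertex $k$. Lemma 2.4 with $w=\mathbf e_k$ gives functions $x_k^{c_i}F_i$, where $F_i$ does not involve $x_k$. Taking products of powers, we may assume $c_2=\dots=c_s=0$. We are done if $c_1=0$. We are also done if the deletion preserves the rank, since then only $s-1$ integrals are needed.

Otherwise the rank drops by two, and the subgraph has a Casimir monomial $C$ with $\{C,x_k\}\ne0$. It commutes with $F_2,\dots,F_s$. It is independent of them because it does not commute with $x_k^{c_1}F_1$. ∎

**Proposition 2.6.** Equivalence preserves rank and integrability.

*Proof.* Only pivots need an argument. Put $x_0=1$ and $x'_i=x_i/x_v$ for $i\in V^+\setminus\{v\}$. This invertible monomial change of variables gives
$$\{x_i',x_j'\}=[vij]\,x_i'x_j',\qquad 1+H'=(1+H)/x_v.$$
Thus $H=-1$ and $H'=-1$ define the same hypersurface $\Sigma$, and the two Hamiltonian vector fields are proportional on it.

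Restrict the $s-1$ integrals of degree zero to $\Sigma$, and extend them to functions of degree zero in $\mathbf x'$. For functions conserved on $\Sigma$, the bracket on $\Sigma$ depends only on their restrictions. The extensions therefore commute with each other and with $H'$ on $\Sigma$, and by homogeneity everywhere. Together with $H'$ they are independent. ∎

**Lemma 2.7.** Let $L$ be the span, at a generic point, of the differentials of some commuting Darboux integrals. Let $L^\perp$ be its orthogonal for the bracket. If $\dim L^\perp/L\le1$, then $G$ is integrable.

*Proof.* Let $Z$ be the kernel of the bracket. The hypothesis makes $L^\perp$ isotropic, so $L^\perp\subset L^{\perp\perp}=L+Z\subset L^\perp$. Hence $L+Z$ is maximal isotropic. Finally, $Z$ is spanned by differentials of Casimir monomials. ∎

## 3. Sporadic Graphs: Exceptional Integrable Systems

The following table defines seven four-vertex graphs.

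| Graph | Weights | $D$ | $K$ |
|---|---|---|---|
| $S_1$ | $(1,-2,0,-1,1,1)$ | $(H-x_3)^2+x_1x_3-x_1x_4$ | $-2x_3$ |
| $S_2$ | $(1,-2,1,-1,2,2)$ | $(x_1+x_2)^2+x_1x_3+x_2x_4-x_3x_4$ | $2x_4-2x_3$ |
| $S_3$ | $(-1,-2,-1,1,2,0)$ | $x_3^2+x_3x_4+x_4^2+x_1x_3+x_2x_4$ | $2x_1-2x_2$ |
| $S_4$ | $(-1,-1,-3,3,1,-3)$ | $H(x_1x_4+x_2x_3+x_3x_4)-x_1x_2(x_3+x_4)$ | $3(x_1-x_2+x_3-x_4)$ |
| $S_5$ | $(-1,-4,-3,1,2,-1)$ | $x_3(H-x_2)^2+x_2x_4(x_1+x_3)$ | $4x_1-3x_2-x_4$ |
| $S_6$ | $(-2,-2,-4,4,2,-3)$ | $H(x_2x_3^2+x_1x_4^2)-x_1x_2(x_3+x_4)^2$ | $8x_1-8x_2+4x_3-4x_4$ |
| $S_7$ | $(4,-1,3,-3,1,1)$ | $H(x_2x_3+x_1x_4)-x_3x_4(x_1+x_2)$ | $3(x_2-x_1+x_4-x_3)$ |

**Proposition 3.1.** The graphs $S_1,\dots,S_7$ are integrable.

*Proof.* Put $\delta f=\dot f-Kf$. In each row $\delta D=0$.

- For $S_1,S_2,S_3$ this follows on expanding the quadratic $D$.
- For $S_5$, the two summands of $D$ give $\mp2x_2x_3x_4(H-x_2)$.
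- For $S_4,S_6,S_7$, write $D=HP-Q$ as in the table. Then $\delta P$ equals $x_1x_2(x_4-x_3)$, $2x_1x_2(x_4^2-x_3^2)$ and $x_3x_4(x_1-x_2)$ respectively, and $\delta Q=H\,\delta P$.

The Pfaffians are $3,5,3,-5,6,-6,-4$, so we can solve $\alpha^T\mathbf A\mathbf x=-K$ for $\alpha$. Then $D\mathbf x^\alpha$ is a homogeneous conserved quantity. It is independent of $H$ because $D$ is not a monomial times a power of $H$. ∎

The first four graphs come from five-vertex graphs with weights $0,\pm1$, by pivoting and deleting the old root. These are the directed path, the directed cycle, the directed path with an added edge from its second to its fourth vertex, and the balanced tournament. The graphs $S_5,S_6,S_7$ cannot arise in this way at any scale. They have areas in the ratio $4:1$, whereas weights $0,\pm1$ give integer areas of size at most $3$.

The graph $S_5$ also occurs inside a system with an interior fixed point.

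**Theorem 3.2.** With indices modulo $3$, the six-species system
$$\begin{aligned}\dot x_j&=x_j(x_{j+1}-x_{j-1}+2y_j-y_{j+1}-y_{j-1}),\\ \dot y_j&=y_j(y_{j+1}-y_{j-1}-2x_j+x_{j+1}+x_{j-1})\end{aligned}$$
is integrable with polynomial conserved quantities. Its graph has rank four and no module, and the centre of the simplex is a fixed point.

*Proof.* The products $x_1x_2x_3$ and $y_1y_2y_3$ are Casimirs, so the centre is fixed. The Pfaffian on $x_1,x_2,y_1,y_2$ is $-2$, so the rank is four and $s=4$.

Put $q_j=x_j+y_{j-1}$ and $w_j=x_jy_j$. Then
$$\dot q_j=q_j(q_{j+1}-q_{j-1})+w_j-w_{j-1},\qquad \dot w_j=2w_j(q_{j+1}-q_j).$$
It follows that
$$\tfrac{d}{dt}(w_jq_{j-1}^2)=2w_jq_{j-1}(w_{j-1}-w_{j+1}),\qquad \tfrac d{dt}(w_jw_{j+1})=2w_jw_{j+1}(q_{j-1}-q_j).$$
Summing over $j$ shows that $F=\sum_jw_j(q_{j-1}^2+w_{j+1})$ is conserved.

On $y_1=y_2=0$ we have $F=x_2^2x_3y_3$, which is independent of $H$ and $x_1x_2x_3$. These three functions are therefore independent on $y_1=0$. The differential of $y_1y_2y_3$ is generically a non-zero conormal to that hyperplane, so all four are independent.

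The weights of size $2$ join exactly the pairs $\{x_j,y_j\}$, so a module is a union of such pairs. The vertex $x_{j-1}$ distinguishes $x_j$ from $y_j$. A module would therefore contain every vertex. ∎

Pivoting this graph at $x_1$ and keeping $x_2,y_3,y_2,x_3$, in that order, gives $-S_5$.

## 4. Integrability of Graph Embeddings and Extensions

**Theorem 4.1.** The graph $G_{\rm in}\hookrightarrow_vG_{\rm out}$ is integrable if and only if $G_{\rm in}$ and $G_{\rm out}$ are.

The proof substitutes the inner Hamiltonian into the outer integrals, as in [5, 6], and uses inner integrals of degree zero, as in [8].

*Proof.* Both graphs are induced subgraphs of the embedding, so necessity follows from Proposition 2.5.

For sufficiency, let $X$ be the sum of the inner variables. Replacing these variables by $X$ is a Poisson map onto the outer system, and it preserves the Hamiltonian. Let $L_1$ be spanned by the differentials of the pulled-back outer integrals. Let $L_0$ be spanned by those of the inner integrals of degree zero. The latter commute with $X$ and, by Euler's identity, with every outer variable. So all these functions are commuting integrals. Put $L=L_0+L_1$.

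Every covector is uniquely $\alpha+\beta$, where $\beta$ is a pull-back and $\alpha$ is an inner covector annihilating the inner Euler field. Suppose $\alpha+\beta\in L^\perp$, and impose the single linear condition that $\alpha$ is orthogonal to $dX$. Then $\alpha$ is orthogonal to all pull-backs, and $\beta$ is always orthogonal to $L_0$. Hence $\alpha$ is orthogonal to $L_0+\mathbb C\,dX$, and $\beta$ is orthogonal to $L_1$.

These spaces are maximal isotropic for the inner and outer systems respectively. Therefore $\alpha\in L_0$ and $\beta\in L_1$. Thus $\dim L^\perp/L\le1$, and Lemma 2.7 applies. ∎

For real $t$, define the *twisted path*
$$W_t=(1,\ t,\ t,\ 1+t,\ t,\ 1).$$
The graph $W_0$ is the open Volterra lattice. The next operation is modelled on the reduction of homogeneous pairs in graph theory [13].

**Theorem 4.2 (Extension).** Suppose vertices $1,2,3,4$ of $G$ induce a multiple $cW_t$. Suppose also that $A_{1k}=A_{2k}$ and $A_{3k}=A_{4k}$ for all $k>4$. Then $G$ is integrable if and only if the graph obtained by deleting vertex $4$ is integrable.

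*Proof.* Necessity is Proposition 2.5. For sufficiency, put
$$X=x_1+x_2,\qquad Y=x_3+x_4,\qquad D=x_1x_3+x_1x_4+x_2x_4.$$
Define $y_1=D/Y$, $y_2=x_2x_3/Y$, $y_3=Y$, and $y_k=x_k$ for $k>4$. These functions are independent, $y_1+y_2=X$, and their sum is $H$.

The bracket of $G$ is the sum of two brackets. The first has constant weights between the blocks $\{1,2\},\{3,4\},\{5\},\dots,\{n\}$ and zero weights within them. Each $y_i$ has the same degree as $x_i$ in every block, so the $y_i$ satisfy the same relations as the $x_i$ for this bracket.

The second is $c$ times the bracket of $W_0$. For $W_0$ we have $\{D,X\}=\{D,Y\}=0$ and $\{X,Y\}=x_2x_3$. Hence
$$\{y_1,y_2\}=y_1y_2,\qquad\{y_2,y_3\}=y_2y_3,\qquad\{y_1,y_3\}=0.$$

So $\mathbf x\mapsto\mathbf y$ is a Poisson map onto the smaller system. Let $L$ be spanned by the differentials of the pulled-back integrals. The pulled-back covectors form a hyperplane that meets $L^\perp$ in $L$. Lemma 2.7 applies. ∎

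In particular, every $W_t$ is integrable. The same argument gives a family in every even dimension.

**Corollary 4.3.** Take vertices $u_1,\dots,u_p,v_1,\dots,v_p$ with $A_{u_iu_j}=A_{v_iv_j}=1$ for $i<j$. Let $A_{u_iv_j}=t+1$ for $i>j$, and $A_{u_iv_j}=t$ otherwise. This graph is integrable, and it has no module if $t\notin\{-2,-1,0,1\}$.

*Proof.* The case $p\le2$ is covered above. For $p\ge3$, Theorem 4.2 applied to $u_1,u_2,v_1,v_2$ lets us delete $v_2$. Then $\{u_2,u_3\}$ is a module, and Theorem 4.1 lets us delete $u_2$. What remains is the graph for $p-1$.

For $i<j$, the vertex $v_i$ distinguishes $u_i$ from $u_j$, and $u_j$ distinguishes $v_i$ from $v_j$. So a module meets both halves. Since $t,t+1\ne\pm1$, it then contains every vertex. ∎

## 5. Obstructions to Integrability

Throughout this section, $G$ is an integrable four-vertex graph with $\mathrm{Pf}\neq0$. We use first-order perturbation theory in the manner of Poincaré. Kozlov and Treshchev [14] used related arguments to classify generalised Toda lattices.

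Let $F$ be a non-constant Darboux integral of degree zero. When some coordinates are scaled by $\epsilon$, it becomes $\epsilon^mF_0(1+O(\epsilon))$. If $F_0$ is constant, then $m=0$ and we replace $F$ by $\log(F/F_0)$, whose leading coefficient is a non-constant rational function. In either case, taking a logarithm gives a formal integral
$$\psi+\epsilon R+O(\epsilon^2). \tag{3}$$
Here $R$ is rational, and $e^\psi$ is a non-constant Darboux function of degree zero that is homogeneous in the scaled coordinates.

### 5.1 The Triangle Test

If $[ijk]\ne0$, the *triple* of a point $l$ in the triangle $ijk$ is
$$\mathbf p=\frac{([ljk],[ilk],[ijl])}{[ijk]}.$$
Its entries sum to $1$. Two triples are *congruent* if they differ by an element of $\mathbb Z^3$. A triple is *exact* in either of two cases:

- exactly one entry is an integer, and that entry is positive;
- all three entries are integers, and two are positive.

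**Lemma 5.1.** Let $p_0+p_1+p_2=1$ and $\theta_{\mathbf p}=\zeta^{p_1-1}(1-\zeta)^{p_2-1}d\zeta$. This form has a primitive in $\zeta^{p_1}(1-\zeta)^{p_2}\mathbb C(\zeta)$ if and only if $\mathbf p$ is exact. Associate $p_0,p_1,p_2$ with $\infty,0,1$. If $\mathbf p$ is integral and not exact, the residue vanishes at exactly one of these three points, the one with positive entry.

*Proof.* Möbius maps permute the three entries. If no entry is a positive integer, the integral over Pochhammer's contour is a non-zero multiple of $\prod_i\Gamma(1-p_i)^{-1}\neq0$ [15, §12.43]. So no such primitive exists.

If $p_1$ is a positive integer and $p_2\notin\mathbb Z$, expand in powers of $1-\zeta$ and integrate term by term. If $\mathbf p$ is integral with two positive entries, the form has a single pole and hence no residue. If $p_1,p_2$ are non-positive integers, the form is regular at $\infty$. Its residue at $0$ is then a Taylor coefficient of $(1-\zeta)^{p_2-1}$, which is positive. ∎

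**Lemma 5.2 (Triangle Test).** Let $\mathbf p,\mathbf p'$ be the triples of the other two points in a triangle of non-zero area. If neither is exact, they are congruent. If they are also integral, their positive entries are in the same position.

*Proof.* After a pivot, the triangle is $012$ and $\mathbf p,\mathbf p'$ belong to $3,4$. The monomials
$$y_3=x_3x_1^{-p_1}x_2^{-p_2},\qquad y_4=x_4x_1^{-p_1'}x_2^{-p_2'}$$
commute with $x_1$ and $x_2$, and $\{\log y_3,\log y_4\}=\mathrm{Pf}/A_{12}\ne0$.

Scale $x_3,x_4$ by $\epsilon$ and put $X=x_1+x_2$. Then (3) gives
$$\{\psi,X\}=0,\qquad\{R,X\}+\{\psi,x_3+x_4\}=0.$$
So $\psi$ is locally a function of $X,y_3,y_4$. The functions $P_k=\{\psi,\log y_k\}$ are constant on orbits of $X$. They do not both vanish, since a function of $X$ alone with degree zero is constant. Along these orbits the second equation reads
$$\frac d{dt}\Big(\frac{\partial\psi}{\partial X}(x_3+x_4)-R\Big)=P_3x_3+P_4x_4.$$

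Put $\zeta=x_1/X$, so that $\dot\zeta=A_{12}X\zeta(1-\zeta)$. On a generic orbit, $x_3\,dt$ and $x_4\,dt$ are non-zero multiples of $\theta_{\mathbf p}$ and $\theta_{\mathbf p'}$. A non-trivial combination of these forms thus has a primitive in $\mathbb C(\zeta,x_3,x_4)$.

This field is a Picard-Vessiot extension of $\mathbb C(\zeta)$ with diagonalisable Galois group [16, Ch. 1]. The conjugates of the primitive span a finite-dimensional space, so the primitive is a sum of eigenvectors. If the triples are not congruent, $x_3$ and $x_4$ have different characters. Separating them and applying Lemma 5.1 shows that one triple is exact. The last assertion follows from the residues in Lemma 5.1. ∎

### 5.2 The Trapezoid Test

Consider a trapezoid with non-zero widths $a,b$. Take the fifth point as the root, and label the trapezoid $12\perp34$ with $[123]=a$ and $[134]=-b$. The graph is then
$$\big((1-\mu)a,\ -\kappa,\ \nu b-\kappa,\ \mu a-\kappa,\ \kappa',\ (\nu-1)b\big),\qquad\kappa+\kappa'=\mu a+\nu b, \tag{4}$$
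where
$$1-\mu=\frac{[120]}{[123]},\qquad1-\nu=\frac{[340]}{[341]},\qquad\mathrm{Pf}=ab(\mu+\nu-1).$$

This normal form has two symmetries, each combined with $\mathbf A\mapsto-\mathbf A$. The *flip* $1\leftrightarrow2$, $3\leftrightarrow4$ exchanges $\kappa$ and $\kappa'$. The relabelling $1\leftrightarrow3$, $2\leftrightarrow4$ exchanges $(a,\mu)$ and $(b,\nu)$.

The *row* of the trapezoid consists of the triples
$$\mathbf p_j=(\mu-r_j,\ r_j,\ 1-\mu),\qquad r_j=\frac{\kappa+jb}{a},$$
for those integers $j\ge0$ with $\binom{-\nu}j\neq0$. If $-\nu=N$ is a positive integer, the row is an arithmetic progression of $N$ steps. It joins the triples of the fifth point in the triangles $123$ and $124$.

**Lemma 5.3 (Trapezoid Test).** All non-exact members of the row are congruent.

*Proof.* Use the projective coordinates $z=x_2/x_1$, $u=x_4/x_3$ and $h=H/(x_1+x_2)$. Put
$$\mathcal V=az\partial_z+bu\partial_u,\qquad\varphi=z^{\kappa/a}(1+z)^{-\mu}(1+u)^{-\nu},$$
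$$\Lambda=\mathcal V\log\varphi=\kappa-\frac{\mu az}{1+z}-\frac{\nu bu}{1+u}.$$
After division by $-(x_1+x_2)$, the vector field (1) becomes
$$\mathcal V+\Lambda h\partial_h-h\big(\mu\mathcal V+(1-\mu-\nu)b\,u\partial_u+\Lambda h\partial_h\big).$$

Apply (3) to the scaling of $h$. The formal integral is
$$m\log h+\log g(z,u)+hR(z,u)+O(h^2).$$
Orders zero and one in $h$ give
$$\mathcal V\log g=-m\Lambda,\qquad\mathcal VR+\Lambda R=m(1-\mu)\Lambda+(1-\mu-\nu)b\,u\partial_u\log g.$$
Let $c=u\partial_u\log(g\varphi^m)$. This rational function satisfies $\mathcal Vc=0$. Also $(m,c)\neq(0,0)$, since otherwise the leading term would be constant. Subtract $m(1-\mu)$ from $R$ and divide by $(1-\mu-\nu)b\neq0$. We obtain a rational function, again denoted $R$, with
$$\mathcal V(R\varphi)=(c-m\,u\partial_u)\varphi=\Big(c+\frac{m\nu u}{1+u}\Big)\varphi. \tag{5}$$

Substitute $u=u_0z^{b/a}$, so that $\mathcal V=az\partial_z$ at fixed $u_0$, and expand in $u_0$. We have
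$$\varphi=\sum_j\binom{-\nu}ju_0^j\varphi_j,\qquad\varphi_j=z^{r_j}(1+z)^{-\mu}.$$
Under $\zeta=z/(1+z)$, the form $\varphi_j\,dz/z$ is the form of Lemma 5.1 for a permutation of $\mathbf p_j$. The coefficient of $u_0^j$ in $R\varphi$ lies in $\varphi_j\mathbb C(z)$. Finally, $c=\sum c_du_0^d$ with constants $c_d$, which vanish unless $db/a\in\mathbb Z$ because $c$ is rational.

Let $\mathbf p_j$ be the first non-exact member of the row in its congruence class. Suppose that $m=0$ or that $c$ has a pole at $u_0=0$, and let $d$ be the order of $c$. The coefficient of $u_0^{j+d}$ on the right of (5) is a non-zero multiple of $\varphi_j$, plus terms from earlier members of the same class. Those members are exact, so (5) makes $\mathbf p_j$ exact, a contradiction.

Hence $m\ne0$ and $c$ is regular at $u_0=0$. The same argument for the coefficient of $u_0^j$ gives $c_0=mj$. This determines $j$, so only one class has non-exact members. ∎

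**Lemma 5.4.** Suppose $a\ge b$ and neither $\mu$ nor $\nu$ is a non-positive integer. Then one of the following holds.

1. $a=b$, and $\kappa/b$ or $\kappa'/b$ is a positive integer.
2. $a=2b$, $\mu\notin\mathbb Z$, and both $\kappa/b$ and $\kappa'/b$ are positive integers.

*Proof.* Let $a>b$. The row is infinite. For large $j$, the triple $\mathbf p_j$ is exact only if $r_j\in\mathbb Z$ and $\mu\notin\mathbb Z$. Every tail of $(r_j)$ takes at least two values modulo $\mathbb Z$. By Lemma 5.3 it takes exactly two, one of which is $0$. So $a=2b$, $\kappa/b\in\mathbb Z$ and $\mu\notin\mathbb Z$.

The class $r_j\equiv\frac12$ has non-exact members, so every member with $r_j\in\mathbb Z$ is exact. In particular $r_j$ is never $0$, which gives $\kappa>0$. The flip gives the same conclusions for $\kappa'$.

Now let $a=b$, scaled to $1$, and fix a generic $u_0$. By (5), $R$ is a non-zero rational function of $z$ with
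$$zR'+\Lambda R=c+\frac{m\nu u}{1+u},\qquad u=u_0z.$$
If $R$ has order $k$ at $z=-1$, the left side has order $k-1$ there unless $k=\mu$. Either way $k\ge1$. In the same way $R$ is regular at $u=-1$, and it has no pole at any other point of $\mathbb C^*$.

Since $R$ has a zero, it has a pole of some order $k\ge1$ at $0$ or at $\infty$. There $\Lambda$ equals $\kappa$ or $-\kappa'$ respectively, and the right side is bounded. So $\kappa=k$ or $\kappa'=k$. ∎

## 6. Taxonomy of Integrable Weighted Graphs

### 6.1 Graphs with Four Vertices

**Theorem 6.1.** A graph with four vertices and real weights is integrable if and only if at least one of the following holds.

1. Its rank is at most two.
2. It has a module, that is, it is an embedding of two smaller graphs.
3. It is equivalent to $W_t$ for some real $t$.
4. It is equivalent to one of $S_1,\dots,S_7$.

*Proof.* Sufficiency was shown in Sections 2–4. Let $G$ be integrable, with $\mathrm{Pf}\ne0$ and no module. Scale it so that the largest absolute area is $1$. We will use the following observation.

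$(\ast)$ If $a=2b$ and $\kappa=\kappa'=b$, then (4) in the vertex order $3,1,2,4$ is $bW_{\nu-1}$.

**Case 1: some trapezoid has widths $a=1$ and $b>0$.**

*Claim.* Up to the flip, every such trapezoid has one of three types:

- **(P)** $\nu=-1$, $b\le\frac12$, $\kappa=1-b$ and $\mu\ne1$;
- **(Q)** $\nu=-2$, $b\le\frac13$, $\kappa=1-2b$ and $\mu=2-2b$;
- **(R)** $b=\frac12$, $\mu\notin\mathbb Z$ and $\kappa,\kappa'\in\{\frac12,1\}$.

*Proof of the claim.* There is no module, so $\mu\ne0$ and $\nu\ne0$. The bound on areas gives $0<\mu\le2$, $|1-\nu|b\le1$ and $\kappa,\kappa'\le1$.

Suppose $\nu$ is not a negative integer, and apply Lemma 5.4. Its first alternative gives $b=\kappa=1$ up to the flip. Then $[130]=[132]=[134]$, so there is a module. Its second alternative gives (R).

Suppose instead that $\nu=-N$ for a positive integer $N$. Then $(N+1)b\le1$, so no two of $\mathbf p_0,\dots,\mathbf p_N$ are congruent. At most one of them is therefore non-exact. Their entries lie in $[-1,1]$, because the end terms are triples in triangles of area $1$. Thus $\mathbf p_j$ can be exact only if $j=N$ and $\kappa+Nb=1$, or $j=0$ and $\mu-\kappa=1$.

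It follows that $N\le2$. If $N=2$, both ends are exact, which is (Q). If $N=1$, we may flip so that $\mathbf p_1$ is exact, which is (P). This proves the claim.

We now apply the claim to a second trapezoid, whose parameters carry tildes.

*Type (R).* Double the weights. By $(\ast)$ and the flip, we may assume $\kappa=2$ and $\kappa'\in\{1,2\}$. With $\sigma=2-2\mu\ne0$, the graph is
$$(\sigma,\ -2,\ \kappa'+\sigma-2,\ -\sigma,\ \kappa',\ \kappa'+\sigma-1),$$
and $\nu=\kappa'+\sigma\neq0$. The trapezoid $13\perp02$ has widths $2$ and $|\sigma|$, with $\tilde\mu=\frac12$ and $\tilde\nu=1+\kappa'/\sigma$.

Type (Q) would need $\tilde\mu\ge\frac43$. Type (P) gives $\sigma=-\kappa'/2$, and type (R) gives $\sigma=\pm1$. So
$$(\kappa',\sigma)=(1,1),\ (2,1),\ (2,-1)\ \text{ or }\ (1,-\tfrac12).$$
These are $S_1$, $S_2$, $S_3$ and $\frac12S_5$.

*Type (Q).* The graph is $(2b-1,\,2b-1,\,-1,\,1,\,1-2b,\,-3b)$. The trapezoid $14\perp02$ has widths $1$ and $1-2b$, with $\tilde\nu=-2b/(1-2b)$. Types (P) and (R) each force $b=\frac14$, and type (Q) forces $b=\frac13$. These give $\frac14S_6$ and $\frac13S_4$.

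*Type (P).* The graph is $(1-\mu,\,b-1,\,-1,\,\mu+b-1,\,\mu-1,\,-2b)$. The trapezoid $14\perp02$ has widths $1$ and $|1-\mu|$, with $\tilde\nu=b/(1-\mu)$. If it has type (Q) or (R), we are done. Otherwise $\mu=1+b$. The pivot at $1$, in the vertex order $2,0,3,4$, is then
$$(-b,\ 1,\ 1,\ 1-b,\ 1,\ -b)=-bW_{-1/b}.$$

**Case 2: there is no such trapezoid.**

Take a triangle of absolute area $1$. The triples of the other two points have entries in $[-1,1]$. An exact one would be a permutation of $(1,\tau,-\tau)$ with $\tau\neq0$, which gives a trapezoid as in Case 1. So neither is exact. The two triples are distinct, since otherwise there is a module.

By Lemma 5.2, they are congruent and not integral. Their entries therefore lie in $(-1,1)$, and their difference is a permutation of $(0,1,-1)$. After an equivalence, the triangle is $012$, $A_{12}=1$, and the triples of $3$ and $4$ are
$$(a,\ 1-\kappa',\ -\kappa),\qquad(a,\ -\kappa',\ 1-\kappa),$$
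where $\kappa,\kappa'>0$ and $a=\kappa+\kappa'<1$. Writing $A_{34}=1-b$, the graph is
$$(1,\ -\kappa,\ 1-\kappa,\ \kappa'-1,\ \kappa',\ 1-b). \tag{6}$$

Here $[134]=-b$, so the bound on areas gives $0\le b\le1$. The value $b=1$ belongs to Case 1. If $b=0$, the triples in $034$ are $(0,1-\kappa,\kappa)$ and $(0,\kappa',1-\kappa')$, contradicting Lemma 5.2. Thus (6) is (4) with $0<b<1$, $\mu=1-1/a$ and $\nu=1/b$. Its Pfaffian is $a-b\neq0$.

If $\mu$ is not a negative integer, Lemma 5.4 shows that $\kappa$ and $\kappa'$ are positive integer multiples of the smaller width, and that the widths have ratio $2$. Since $\kappa+\kappa'=a$, observation $(\ast)$ applies.

So assume $a=1/(M+1)$ for an integer $M\ge1$. Then $\kappa,\kappa'<\frac12$. The triples of $2$ and $3$ in the triangle $014$ are
$$\frac{(-a,\ \kappa',\ 1)}{1-\kappa},\qquad\frac{(b,\ 1-b,\ -\kappa)}{1-\kappa}.$$
The first is not exact. The second is exact only if $b\in\{\kappa,1-\kappa\}$. If they are congruent, the third entries force $\kappa=\frac13$, and hence $a=\frac12$. The first entries then force $b\in\{\frac16,\frac56\}$.

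The same conclusions hold with $\kappa'$ in place of $\kappa$. Up to the flip, we therefore have $b\in\{\kappa,1-\kappa\}$ and
$$\kappa=\kappa'=\frac1{2M+2}\qquad\text{or}\qquad(\kappa,\kappa')=(\tfrac16,\tfrac13).$$

*Suppose $b=\kappa$.* The first alternative is covered by $(\ast)$. In the second, the trapezoid $04\perp13$ has $\tilde\nu=-2$. The ends of its row are, up to a common permutation, $\frac15(-3,2,6)$ and $\frac15(-1,2,4)$. Neither is exact and they are not congruent, contradicting Lemma 5.3.

*Suppose $b=1-\kappa$.* The trapezoid $14\perp03$ has $-\tilde\nu=N=(1-a)/\kappa$. This is $2M$ in the first alternative and $3$ in the second. Up to ordering, its row is
$$\frac{(-a,\ \kappa'+j\kappa,\ 1-j\kappa)}{1-\kappa},\qquad0\le j\le N.$$
If $N\ge3$, the terms $j=0$ and $j=2$ are non-exact. They are not congruent, since $\kappa\le\frac14$. By Lemma 5.3 we have $N=2$. Then $\kappa=\kappa'=\frac14$ and $b=\frac34$, so (6) is $\frac14S_7$. ∎

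None of the sporadic graphs can be removed from the list. They have rank four, and inspection shows that they have no module. Their multisets of ten absolute areas are pairwise non-proportional. The multiset for $W_t$ is
$$\{1,1,1,1,2,2,|t|,|t|,|t|,|1+t|\}.$$
It matches a sporadic graph only for $W_{-2}$ and $S_2$. These have $|\mathrm{Pf}|=1$ and $5$ respectively, and pivots preserve $|\mathrm{Pf}|$.

### 6.2 Graphs with Any Number of Vertices

Any five points of a graph, with one of them chosen as root, define a four-vertex graph. Propositions 2.5 and 2.6 give a finite necessary test in every dimension.

**Corollary 6.2.** If $G$ is integrable, each of its $\binom{n+1}5$ five-point sets defines a graph listed in Theorem 6.1.

**Definition 6.3 (Resonance).** A graph is *resonant* if it has a trapezoid whose widths are non-zero and in the ratio $1:1$, $2:1$ or $3:1$.

The resonant matrices lie in finitely many linear subspaces of codimension two. Pivots and induced subgraphs of a non-resonant graph are non-resonant.

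**Theorem 6.4.** A non-resonant graph is integrable if and only if it is obtained from graphs of rank at most two by repeated embeddings.

*Proof.* Sufficiency follows from Theorem 4.1. For necessity, it is enough to show that an integrable non-resonant graph of rank at least four has a module. Its inner and outer graphs are then smaller, integrable and non-resonant. We use induction on $n$.

For $n=4$, apply Theorem 6.1. The graphs in its last two cases are resonant, through the following trapezoids:

- $23\perp14$ in $W_t$;
- $12\perp34$ in $S_1,\dots,S_5$;
- $14\perp02$ in $S_6$;
- $14\perp03$ in $S_7$.

Let $n\ge5$. Choose four vertices with non-zero Pfaffian, and a further vertex $v$. By induction, the graph with $v$ deleted has a module. So $V^+\setminus\{v\}$ divides into sets $I,J$, each with at least two points, whose pairs are mutually $\perp$. After pivoting at $v$, the vertex set is $I\cup J$, and there are numbers $f_i,g_k$ with
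$$A_{ik}=f_i+g_k\qquad(i\in I,\ k\in J).$$
If $f$ or $g$ is constant, then $I$ or $J$ is a module.

Otherwise take any $i,j\in I$ and $k,l\in J$ with $f_i\ne f_j$ and $g_k\neq g_l$. By the case $n=4$, the subgraph on these vertices has zero Pfaffian or a module. Such a module must consist of one vertex from each side, say $\{i,k\}$. Then both $ik\perp jl$ and $ij\perp kl$, so the four triangles on $i,j,k,l$ have the same absolute area. By non-resonance this area is zero. Pivoting the subgraph at $i$ then shows that its Pfaffian is zero in this case too.

The vanishing of these Pfaffians says
$$A_{ij}A_{kl}=-(f_i-f_j)(g_k-g_l).$$
Hence there is a constant $\lambda\ne0$ such that
$$A_{ij}=\lambda(f_i-f_j)\ \text{ if }f_i\ne f_j,\qquad A_{kl}=-\lambda^{-1}(g_k-g_l)\ \text{ if }g_k\ne g_l.$$
Any level set of $f$ or $g$ with at least two elements is therefore a module.

If there is no such level set, assign the plane vector $(f_i,\lambda)$ to each $i\in I$ and $(-g_k/\lambda,1)$ to each $k\in J$. Every weight is then the determinant of the two corresponding vectors. So the rank is at most two, a contradiction. ∎

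## 7. Discussion and Future Directions

Away from resonance, the embedding operation of [5, 6] generates every integrable system from seeds of rank at most two. At resonance there are further operations and further seeds. With four species these are exactly the twisted paths and seven sporadic graphs. In the first non-trivial dimension, this gives the division into families and exceptions that [6] anticipated. Theorem 3.2 and Corollary 4.3 show that the non-resonance hypothesis cannot be dropped in higher dimensions either.

Our non-integrability statements concern Darboux integrals and integrals meromorphic near the origin. They do not assert that the real dynamics are chaotic.

For resonant graphs with five or more vertices, Corollary 6.2 is only a necessary condition. The main open question is whether it is also sufficient for all real weights. It would also be useful to find a Lax representation for the system of Theorem 3.2, and to decide whether $S_6$ and $S_7$ occur in integrable graphs with interior fixed points.
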